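\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand\hra{\hookrightarrow}
\def\bs{\setminus}
\def\e{\epsilon}
\numberwithin{equation}{section}

\begin{document}
\title[An extension theorem]
{An extension theorem \\ for proper holomorphic embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Stein manifold of dimension $n>1$ and $Y\subset X$ a closed
complex subspace of dimension $k$. Every proper holomorphic embedding
$Y\hra\C^m$ extends to a proper holomorphic embedding $X\hra\C^m$ if
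$m\ge\max\{\left[\frac{3n}{2}\right]+1,\,n+k+1\}$. This bound is the best
possible for all $0\le k<n$. Its second term can be omitted when the image
of $Y$ is algebraic.
\end{abstract}
\maketitle

\section{Introduction}
Eliashberg and Gromov \cite{EG} and Sch\"urmann \cite{Sch} proved that a Stein
manifold $X$ of dimension $n>1$ embeds properly holomorphically in $\C^m$ as
soon as $m\ge\left[\frac{3n}{2}\right]+1$. Examples of Forster \cite{Fs} show
that this bound cannot be lowered. The relative problem asks for an embedding
of $X$ which extends a given proper holomorphic embedding of a closed
subvariety $Y\subset X$. Acquistapace, Broglia and Tognoli \cite{ABT} solved it
in 1975 for $m\ge 2n+1$. For discrete $Y$ the dimension was brought down to
$\left[\frac{3n+1}{2}\right]+1$ by Prezelj \cite{Pre}, and to
$\left[\frac{3n}{2}\right]+1$ by Forstneri\v c, Ivarsson, Kutzschebauch and
Prezelj \cite{FIKP}. For subvarieties of positive dimension we know of no
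improvement of the bound $2n+1$. The survey \cite[\S 2.1]{F2018} notes that
extension can fail when $m<2n$, and it lists the case $m=2n$ as undecided.

Here we find the exact bound in terms of $\dim X$ and $\dim Y$. Singular $X$
are treated in theorem \ref{Spaces}.

We allow $Y$ to be any closed complex subspace, defined by a coherent ideal
$\cJ\subset\cO_X$. It need not be reduced, so interpolation of jets is
included. An {\em embedding} is an injective holomorphic map whose differential
is injective on every Zariski tangent space.

\begin{theorem}
\label{Main}
Let $X$ be a Stein manifold of dimension $n>1$ and let $Y\subset X$ be a closed
complex subspace of dimension $k$. If
\begin{equation}
\label{bound}
   m\ \ge\ N(n,k)=\max\left\{\left[\tfrac{3n}{2}\right]+1,\ n+k+1\right\}
\end{equation}
then every proper holomorphic embedding $g\colon Y\hra\C^m$ extends to a proper
holomorphic embedding $X\hra\C^m$.
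\end{theorem}

The number $N(n,k)$ is optimal for all $0\le k<n$ (example \ref{sharp}).
For reduced $Y$ and $k=0$ we recover the main theorem of \cite{FIKP}. The same
target dimension is now seen to suffice for all $k\le n/2$. Since
$N(n,k)\le 2n$ for $k<n$, the borderline case mentioned above is also settled
when $n>1$.

\begin{corollary}
Let $X$ be a connected Stein manifold of dimension $n>1$. Every proper
holomorphic embedding of a closed complex subspace of $X$ into $\C^{2n}$ extends
to a proper holomorphic embedding $X\hra\C^{2n}$.
\end{corollary}

The two terms in (\ref{bound}) have different origins. The first is
topological. The second is due to wild embeddings $g$, whose complement is too
hyperbolic to contain the rest of $X$. It disappears under a tameness condition
on $g$. Let $\pi\colon\C^m\to\C^n$ denote the projection onto the first $n$
coordinates.

\begin{theorem}
\label{Tame}
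Let $X$ be a Stein manifold of dimension $n>1$, let $Y\subset X$ be a closed
complex subspace of any dimension, and let $g\colon Y\hra\C^m$ be a proper
holomorphic embedding with $m\ge\left[\frac{3n}{2}\right]+1$. If
$\pi\circ\Psi\circ g$ is proper for some $\Psi\in\Aut\C^m$, then $g$ extends to
a proper holomorphic embedding $X\hra\C^m$.
\end{theorem}

By Noether normalization the hypothesis holds whenever $g(Y)$ lies in an
algebraic subvariety of dimension at most $n$.

Recall that a holomorphic map $h\colon X\to\C^n$ is {\em almost proper}
(Bishop \cite{Bis}) if for every compact $K\subset X$ and every $r>0$ there is
an open set $D$ with $K\subset D\Subset X$ and $\|h\|>r$ on the boundary $bD$.
Throughout, $\|\cdot\|$ is the maximum norm. An almost proper map on a Stein
space has discrete fibers.

Theorems \ref{Main} and \ref{Tame} are immediate consequences of the next two
results. The first is an analytic substitute for Noether normalization which
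holds for every closed subvariety, however wild.

\begin{theorem}
\label{Normal}
Let $1\le n<m$ and let $Y\subset\C^m$ be a closed complex subvariety of
dimension at most $n$. The automorphisms $\Psi$ for which $\pi\circ\Psi|_Y$ is
almost proper form a residual subset of the Baire space $\Aut\C^m$.
\end{theorem}

\begin{theorem}
\label{Ext}
Let $X$ be a Stein manifold of dimension $n>1$, let $Y\subset X$ be a closed
complex subspace, and let $g=(g',g'')\colon Y\hra\C^n\times\C^q$ be a proper
holomorphic embedding, where $q\ge\left[\frac n2\right]+1$. Assume that either
\begin{itemize}
\item[(a)] $g'$ is almost proper and $\dim Y<q$, or
\item[(b)] $g'$ is proper.
\end{itemize}
Then $g$ extends to a proper holomorphic embedding $X\hra\C^{n+q}$.
\end{theorem}

The proof in \cite{FIKP} matches finitely many points of $Y$ at a time and
expels the others from a ball, which has no direct analogue for connected $Y$.
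We instead keep the values on $Y$ fixed throughout and follow the scheme of
\cite{EG} and \cite{Sch}, in which the embedding is built over an almost proper
map $h\colon X\to\C^n$. Two difficulties arise. First, $h$ must extend $g'$;
this is why we need theorem \ref{Normal} and a relative form of Bishop's theorem
(lemma \ref{base}). Second, over a fixed polydisc in $\C^n$ there may be
infinitely many components of $X$ which meet $Y$. Properness requires that they
go to infinity, but the prescribed values prevent us from translating them.
We handle this with holomorphic automorphisms (lemma \ref{far}).

The case $n=1$, $m=2$ is not covered. It contains the open problem of embedding
open Riemann surfaces in $\C^2$, and our method needs $q>1$.

\section{Proof of theorem \ref{Normal}}
All complex spaces are assumed to be second countable.

Bishop \cite{Bis} starts from an analytic polyhedron defined by many functions
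and removes them one at a time by taking differences of high powers. We combine
his idea with a triangular substitution, as in Nagata's proof of Noether
normalization. The new functions then approximate the old ones, and they agree
with them modulo the function being removed.

\begin{lemma}
\label{reduce}
Let $X$ be a reduced complex space, $D\Subset X$ an open set, and $K\subset D$
a compact set. Let $f=(f_1,\ldots,f_s)$, $s\ge2$, be holomorphic on an open set
$\Omega\supset\overline D$, and let $0<r<R$ be such that
$$
   \|f\|<r \ \text{ on } K,\qquad \|f\|>R\ \text{ on } bD.
$$
Assume that $(f_2,\ldots,f_s)$ has discrete fibers on $\Omega\cap\{f_s\ne0\}$.
For $\nu\in\N$ define $F^\nu=(F^\nu_1,\ldots,F^\nu_{s-1})$ by
\begin{equation}
\label{chain}
   F^\nu_i=f_i+f_s\,(f_{i+1}/R)^\nu,\qquad i=1,\ldots,s-1.
\end{equation}
Then for all large $\nu$ we have $\|F^\nu\|<r$ on $K$, and there is an open set
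$D'$ with $K\subset D'\subset D$ and $\|F^\nu\|>r$ on $bD'$.
\end{lemma}

\begin{proof}
The first claim is clear, so for large $\nu$ the compact set
$A_\nu=\{x\in\overline D\colon\|F^\nu(x)\|\le r\}$ contains $K$. It suffices to
show that no connected component of $A_\nu$ meets both $K$ and $bD$. Indeed,
$A_\nu$ then has a relatively open and closed subset $A'$ with
$K\subset A'\subset D$. We take for $D'$ a neighborhood of $A'$ in $D$ whose
closure misses $A_\nu\bs A'$.

Suppose that for infinitely many $\nu$ a component $C_\nu$ of $A_\nu$ meets $K$
and contains a point $x_\nu\in bD$. Passing to a subsequence, we have
$x_\nu\to x\in bD$. We claim that
\begin{equation}
\label{large}
   |f_i(x)|\ge R,\qquad i=1,\ldots,s.
\end{equation}
If $i<s$ and $|f_i(x)|>r$ then $|f_{i+1}(x)|\ge R$; otherwise
$F^\nu_i(x_\nu)\to f_i(x)$, contrary to $x_\nu\in A_\nu$. Choose $l$ with
$|f_l(x)|>R$. It follows that $|f_i(x)|\ge R$ for all $i\ge l$, and in
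particular $f_s(x)\ne0$. If $l>1$, this gives $F^\nu_{l-1}(x_\nu)\to\infty$,
which is impossible. Hence $l=1$, and (\ref{large}) holds.

Let $\delta=(R-r)/2$. Choose a compact neighborhood $B\subset\Omega\bs K$ of $x$
on which $\|f-f(x)\|\le\delta$. For large $\nu$ let $C'_\nu$ be the component of
$C_\nu\cap B$ containing $x_\nu$. Since the continuum $C_\nu$ is not contained
in $B$, the set $C'_\nu$ meets $bB$.

Fix $i<s$. On $C'_\nu$ the function $f_s(f_{i+1}/R)^\nu=F^\nu_i-f_i$ takes values
in the closed disc of radius $r+\delta$ about $-f_i(x)$, and $f_s$ takes values
in the closed disc of radius $\delta$ about $f_s(x)$. By (\ref{large}) neither
disc contains $0$. Hence
$$
   (f_{i+1}/R)^\nu=e^{\lambda_\nu}\quad\text{on } C'_\nu,
$$
where $\lambda_\nu$ is continuous and bounded independently of $\nu$. The
function $R^{-1}f_{i+1}e^{-\lambda_\nu/\nu}$ takes values in the $\nu$-th roots
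of unity, so it is constant on the connected set $C'_\nu$. Therefore the
oscillation of $f_{i+1}$ on $C'_\nu$ is $O(1/\nu)$.

A subsequence of $C'_\nu$ converges in the Hausdorff metric to a continuum in
$B$ which joins $x$ to $bB$. The functions $f_2,\ldots,f_s$ are constant on this
continuum, and $f_s\neq0$ there. This contradicts the hypothesis on the fibers.
\end{proof}

That hypothesis is easy to arrange. The following fact goes back to Grauert
\cite{Gra}; we include a proof.

\begin{lemma}
\label{discrete}
Let $Z$ be a reduced complex space with $\dim Z\le d$, and let
$(u,v)\colon Z\to\C^d\times\C^p$ be a holomorphic map with discrete fibers. Then
there are arbitrarily small linear maps $A\colon\C^p\to\C^d$ such that $u+Av$
has discrete fibers.
\end{lemma}

\begin{proof}
Removing the components of $v$ one at a time, we may assume $p=1$. The map
$(u,v)$ is locally finite. Thus $Z$ is covered by countably many open sets, each
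mapped into a locally closed analytic set $V\subset\C^{d+1}$ with $\dim V\le d$.
If $a\in\C^d$ and $u+av$ has a fiber of positive dimension, then some $V$
contains a germ of a line with direction $(-a,1)$.

The pairs $(z,a)\in V\times\C^d$ such that $z+t(-a,1)\in V$ for all small
$t\in\C$ form an analytic set. Suppose that its projection to $\C^d$ has
positive measure. Then this projection has a local holomorphic section
$a\mapsto(z(a),a)$, and the map $(a,t)\mapsto z(a)+t(-a,1)$ takes values in $V$
for small $t$. Its Jacobian determinant is a polynomial in $t$ with leading term
$\pm t^d$, so $V$ has interior points, a contradiction. Hence almost every $a$
has the required property.
\end{proof}

{\em Proof of theorem \ref{Normal}.}
The compact-open topology on $\Aut\C^m$ is given by a complete metric, which
measures locally uniform convergence of maps together with their inverses.
For $j\in\N$ let $\mathcal A_j$ be the set of all $\Psi$ such that
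$\|\pi\circ\Psi\|>j$ on the boundary of some relatively compact open subset of
$Y$ containing $Y\cap\{\|z\|\le j\}$. This set is open, and it suffices to prove
that it is dense.

Fix $\Psi\in\Aut\C^m$ and a compact set $L\supset\{\|z\|\le j\}$. Put
$K=Y\cap L$ and choose $r>j$ such that $\|\Psi\|<r$ on $L$. Consider the
following property:
\begin{itemize}
\item[$(*_s)$] $\|(\Psi_1,\ldots,\Psi_s)\|>r$ on $bD$ for some open $D$ with
$K\subset D\Subset Y$.
\end{itemize}
Property $(*_m)$ holds because $Y$ is closed. Assume $(*_s)$ for some $s>n$. We
show that $(*_{s-1})$ can be achieved by a change of $\Psi$ which is arbitrarily
small on $L$.

Since $s-1\ge\dim Y$, lemma \ref{discrete} lets us add to $\Psi_2,\ldots,\Psi_s$
small linear combinations of the other components so that
$(\Psi_2,\ldots,\Psi_s)$ has discrete fibers on $Y$. The result is an
automorphism which still satisfies $(*_s)$. Apply lemma \ref{reduce} to
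$f=(\Psi_1,\ldots,\Psi_s)|_Y$, with $R$ slightly larger than $r$. The functions
(\ref{chain}) are the first $s-1$ components of $T_\nu\circ\Psi|_Y$, where
$$
   T_\nu(z)_i=z_i+z_s(z_{i+1}/R)^\nu\ \ (i<s),\qquad T_\nu(z)_i=z_i\ \ (i\ge s).
$$
The map $T_\nu$ is a triangular automorphism, and it tends to the identity
uniformly on $\{\|z\|\le r\}$. For large $\nu$, $T_\nu\circ\Psi$ is therefore
close to $\Psi$ on $L$ and satisfies $(*_{s-1})$.

After $m-n$ steps we reach $(*_n)$, and hence an element of $\mathcal A_j$. \qed

\section{Proof of theorem \ref{Ext}}
We quote two results. The first belongs to the theory initiated by Gromov
\cite{Gro}. A {\em stratification} of a complex manifold $U$ is a finite chain of
closed subvarieties $U=U^0\supset U^1\supset\cdots\supset U^l=\emptyset$ whose
successive differences are manifolds of pure dimension. The connected components
of the differences are the {\em strata}.

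\begin{theorem}
\label{Oka}
{\rm (Forstneri\v c \cite[\S 7]{F2010}.)}
Let $\cG\to U$ be a holomorphic submersion onto a stratified Stein manifold.
Assume that over each stratum $S$ it is a holomorphic fiber bundle whose fiber is
an Oka manifold with $\pi_j=0$ for $j<\dim S$. Then it has a holomorphic section.
Moreover, every holomorphic section near a compact $\cO(U)$-convex set $P$ is a
uniform limit on $P$ of holomorphic sections over $U$.
\end{theorem}

Oka manifolds are those with the convex approximation property. They include
complex homogeneous manifolds, complements of algebraic subvarieties of
codimension at least two in Euclidean spaces, and products of these
\cite[Chapter 5]{F2017}.

The second result is the Anders\'en-Lempert theorem with parameters.

\begin{theorem}
\label{AL}
{\rm (Kutzschebauch \cite{Kut}; see \cite[Theorem 4.12.3]{F2017}.)}
Let $q>1$ and let $K\subset\C^n\times\C^q$ be compact. Let $\Phi_t$, $0\le t\le1$,
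be a smooth isotopy of injective holomorphic maps of the form
$\Phi_t(w,z)=(w,\phi_t(w,z))$ on a neighborhood of $K$, with $\Phi_0$ the
identity. If every $\Phi_t(K)$ is polynomially convex, then on some neighborhood
of $K$ the map $\Phi_1$ is a uniform limit of automorphisms of $\C^n\times\C^q$
of the same form.
\end{theorem}

We shall find the embedding in the form $(h,f)$, where $h$ extends $g'$ and $f$
extends $g''$. Set $T_xY=0$ for $x\notin Y$. For $h\colon X\to\C^n$ and $i\ge1$
put
$$
   \Sigma_i(h)=\{x\in X\colon \dim\ker dh_x=i,\ \ \ker dh_x\not\subset T_xY\}.
$$
These are the points where the values on $Y$ do not already force $(h,f)$ to be
an immersion. We need
\begin{equation}
\label{rank}
   \dim\Sigma_i(h)\le 2(q-i)+1,\qquad i=1,2,\ldots,
\end{equation}
where a negative bound means that the set is empty. Note that our assumptions
give $q\ge2$ and $n\le 2q-1$.

The holomorphic extensions of $g'$ form a nonempty closed affine subspace of the
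Fr\'echet space $\cO(X)^n$. A property of extensions is {\em generic} if it holds
on a residual subset.

\begin{lemma}
\label{base}
Let $X$ be a reduced Stein space of dimension $n$, let $Y\subset X$ be a closed
complex subspace, and let $g'\colon Y\to\C^n$ be almost proper. Then a generic
extension $h\colon X\to\C^n$ of $g'$ is almost proper. If $X$ is a manifold, a
generic extension also satisfies {\rm (\ref{rank})}.
\end{lemma}

\begin{proof}
Fix an extension $h$, a compact $\cO(X)$-convex set $K$, and $r>\sup_K\|h\|$. As
in \S 2, the first claim follows if $h$ can be approximated on $K$ by extensions
whose norm exceeds $r$ on the boundary of some open $D$ with
$K\subset D\Subset X$.

Since $g'$ is almost proper, $Y\cap\{\|h\|\le r\}$ is the disjoint union of a
compact set $Y_1\supset Y\cap K$ and a closed set $Y_2$. Choose an open set
$D\Subset X$ containing $K\cup Y_1$, with $\overline D\cap Y_2=\emptyset$. A
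point $x\in bD$ with $\|h(x)\|\le r$ lies outside $Y\cup K$. Hence some
$\varphi\in\cJ(X)$ satisfies $\sup_K|\varphi|<r<|\varphi(x)|$. By compactness we
obtain a map
$$
   f=(f_1,\ldots,f_s),\qquad (f_1,\ldots,f_n)=h,\quad f_{n+1},\ldots,f_s\in\cJ(X),
$$
with $\|f\|<r$ on $K$ and $\|f\|>r$ on $bD$.

Suppose that $s>n$. Choose an open set $\Omega$ with
$\overline D\subset\Omega\Subset X$, and a map $v$ with components in $\cJ(X)$
which is injective on $\Omega\bs Y$. (Take generators of $\cJ$ over $\Omega$,
together with their products with finitely many functions separating the points
of $\Omega$.) By lemma \ref{discrete}, adding a small $Av$ to $(f_2,\ldots,f_s)$
makes its fibers discrete on $\Omega\bs Y$. This set contains
$\Omega\cap\{f_s\ne0\}$, so lemma \ref{reduce} applies and removes $f_s$. All
changes made to the remaining functions lie in $\cJ(X)$ and are arbitrarily small
on $K$. After $s-n$ such steps we have the required extension.

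For the second claim, partition $X$ into countably many connected, locally closed
complex submanifolds $S$, each contained in $Y$ or disjoint from $Y$, on which
$$
   d=\dim T_xX,\qquad t=\dim T_xY,\qquad c=\dim(\ker dh_x\cap T_xY)
$$
are constant. These numbers do not depend on the extension $h$. Along $S$ the
differential $dh$ induces a map of holomorphic vector bundles
$$
   T_xX/T_xY\longrightarrow \C^n/dh_x(T_xY)
$$
of ranks $d-t$ and $n-t+c$. Its kernel has dimension $e=i-c$, where
$i=\dim\ker dh_x$. Among all linear maps between these fibers, those with kernel
of dimension $e$ form a submanifold of codimension $e(i+n-d)$.

The differentials of functions in $\cJ(X)$ span the dual of $T_xX/T_xY$. Adding
linear combinations of such functions to $h$ and using Sard's theorem, we see
that transversality to any compact piece of one of these submanifolds is a dense
condition on $h$. It is also open. Hence a generic $h$ satisfies
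\begin{equation}
\label{sard}
   \dim\bigl(S\cap\Sigma_i(h)\bigr)\le\dim S-e(i+n-d)
\end{equation}
whenever $S\cap\Sigma_i(h)\ne\emptyset$. In that case $e\ge1$ and $t+e\le d$.

Now let $X$ be a manifold, so $d=n$. If $S$ misses $Y$ then $e=i$, and the bound
(\ref{sard}) is at most $n-i^2\le n-2i+1$. If $S\subset Y$ then $h|_S$ has
discrete fibers, so $\dim S\le t-c\le n-i$, and the bound is at most $n-2i$.
Since $n\le 2q-1$, (\ref{rank}) follows.
\end{proof}

The next two lemmas concern the following situation.
\begin{itemize}
\item[(H)] $U\subset\C^n$ is an open polydisc, $W$ is a reduced complex space,
$Y\subset W$ is a closed complex subspace with ideal $\cJ$, and $h\colon W\to U$
is a finite (hence proper) holomorphic map satisfying (\ref{rank}). A holomorphic
map $g''\colon Y\to\C^q$ is given such that $(h,g'')$ is an embedding of $Y$.
\end{itemize}
The space $W$ is then Stein. We allow $Y$ to contain components of $W$. Given a
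compact set $P\subset U$, call a map $f$ with values in $\C^q$ {\em admissible
over $P$} if, on some neighborhood of $h^{-1}(P)$, it is holomorphic, it
restricts to $g''$ on $Y$, and $(h,f)$ is an embedding.

The first lemma is a relative form of the elimination of singularities in
\cite{EG} and \cite{Sch}.

\begin{lemma}
\label{elim}
Assume {\rm (H)}, and let $P\subset P'\subset U$ be closed polydiscs. There is a
map admissible over $P'$. Every map admissible over $P$ is a uniform limit on
$h^{-1}(P)$ of maps admissible over $P'$.
\end{lemma}

\begin{proof}
Choose an extension $f^0\colon W\to\C^q$ of $g''$ and an open polydisc $U'$ with
$P'\subset U'\Subset U$. The direct image $h_*\cJ$ is coherent, so over $U'$ it is
generated by finitely many $\varphi_1,\ldots,\varphi_p\in\cJ(W)$. For
$a=(a_1,\ldots,a_p)\in(\C^q)^p$ put $f_a=f^0+\sum_l a_l\varphi_l$. Let $\cG$ be
the set of all $(w,a)\in U'\times(\C^q)^p$ such that $f_a$ separates the points
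of $h^{-1}(w)$ and $df_a$ is injective on $\ker dh_x$ for each $x\in h^{-1}(w)$.
This set is open, because $h$ is proper and embeddings are stable near a compact
set.

If $a$ is a holomorphic function of $w$, then
\begin{equation}
\label{ansatz}
   f=f^0+\sum_l (a_l\circ h)\,\varphi_l
\end{equation}
has the same value at $x$, and the same differential on $\ker dh_x$, as
$f_{a(h(x))}$. So $(h,f)$ is an embedding precisely when the graph of $a$ lies in
$\cG$. By Cartan's Theorem B, every map admissible over $P$ has the form
(\ref{ansatz}) with $a$ holomorphic near $P$. It thus remains to verify the
hypotheses of theorem \ref{Oka} for $\cG\to U'$.

Stratify $U'$ so that the following hold for each stratum $S$: the map
$h^{-1}(S)\to S$ of reduced spaces is an unbranched covering; each component of
$h^{-1}(S)$ lies in $Y$ or misses $Y$; and
$$
   i(x)=\dim\ker dh_x,\qquad c(x)=\dim(\ker dh_x\cap T_xY)
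$$
are constant on each such component. This is possible by induction on dimension.
Indeed, over any subvariety of $U'$ the conditions hold off a subvariety of
smaller dimension, since $h$ is finite and $i,c$ are upper semicontinuous in the
analytic Zariski topology.

Work over a small open subset of a stratum $S$. Along each sheet choose a
holomorphic complement $N_x$ to $\ker dh_x\cap T_xY$ in $\ker dh_x$. Consider the
affine map
\begin{equation}
\label{eval}
   a\longmapsto\Bigl(\bigl(f_a(x)\bigr)_{x\in h^{-1}(w)\bs Y},\
   \bigl(df_a|_{N_x}\bigr)_{x\in h^{-1}(w)}\Bigr),
\end{equation}
which depends holomorphically on $w$. It is surjective. To see this, let
$\Lambda$ take the same values and differentials of an element of
$(h_*\cJ)_w=\bigoplus_{x\in h^{-1}(w)}\cJ_x$. The map $\Lambda$ is onto, because
$\cJ_x=\cO_x$ for $x\notin Y$, while for $x\in Y$ the differentials of elements
of $\cJ_x$ fill the annihilator of $T_xY$. Also
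$\Lambda((\alpha\circ h)\varphi)=\alpha(w)\Lambda(\varphi)$ for every germ
$\alpha$ at $w$. Hence the $\Lambda(\varphi_l)$ span the range.

In terms of (\ref{eval}), membership in $\cG$ imposes two kinds of conditions:
\begin{itemize}
\item[(i)] the points $f_a(x)$, $x\notin Y$, are distinct from each other and from
the points $g''(y)$, $y\in Y\cap h^{-1}(w)$;
\item[(ii)] each $df_a|_{N_x}$ is injective modulo the $c(x)$-dimensional subspace
$df^0(\ker dh_x\cap T_xY)$ of $\C^q$.
\end{itemize}
The points $g''(y)$ in (i) are distinct and move holomorphically with $w$.
Locally they are made constant by a holomorphic family of automorphisms of
$\C^q$: as $q\ge2$, two shears given by Lagrange interpolation suffice in generic
linear coordinates. Each subspace in (ii) is made constant by a holomorphic
family of linear automorphisms.

Thus $\cG|_S\to S$ is a holomorphic fiber bundle. Its fiber is a product of a
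Euclidean space and factors of two types. Condition (i) contributes the
complement of finitely many affine subspaces of codimension $q$ in a Euclidean
space. This is Oka and $(2q-2)$-connected, and $\dim S\le n\le 2q-1$. Each sheet
with $i>c$ contributes the manifold of injective linear maps
$\C^{i-c}\to\C^{q-c}$. Such a sheet lies in $\Sigma_i(h)$, so $i\le q$ and
$\dim S\le2(q-i)+1$ by (\ref{rank}). This factor is homogeneous and
$2(q-i)$-connected. Hence the fiber is Oka and has $\pi_j=0$ for $j<\dim S$.
\end{proof}

The second lemma provides properness. Its use of dilations together with theorem
\ref{AL} is modelled on an argument of Forstneri\v c and Wold \cite{FW}.

\begin{lemma}
\label{far}
Assume {\rm (H)}, with $Y$ empty or $\dim Y<q$. Let $Q\subset\C^q$ be a closed
polydisc, and let $\Gamma\subset U\times\C^q$ be a closed subvariety which is
finite over $U$. Assume that $Z=(h,g'')(Y)$ misses $\Gamma\cup(U\times Q)$. Then
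for every closed polydisc $P\subset U$ there is a map $f$, admissible over $P$,
such that $(h,f)(h^{-1}(P))$ misses $\Gamma\cup(U\times Q)$.
\end{lemma}

\begin{proof}
We shall first avoid a single constant section, and then shrink the obstacle
towards this section by an automorphism which almost fixes $Z$.

For $b\in Q$ and $0<t\le1$ let $\theta_t(w,z)=(w,b+t(z-b))$. We can choose $b$ so
that
\begin{equation}
\label{miss}
   \theta_t\bigl(\Gamma\cup(U\times Q)\bigr)\cap Z=\emptyset,\qquad 0<t\le1.
\end{equation}
Indeed, $\theta_t$ maps $U\times Q$ into itself, and the case $t=1$ holds by
assumption. So a failure of (\ref{miss}) means that $b=(z-t\gamma)/(1-t)$ with
$(w,z)\in Z$, $(w,\gamma)\in\Gamma$ and $0<t<1$. The fiber product
$Z\times_U\Gamma$ has complex dimension at most $q-1$. The excluded points $b$
therefore depend on at most $2q-1$ real parameters, and they form a null set.

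Choose a closed polydisc $P'\subset U$ with $P\subset{\rm Int}\,P'$. Add a
disjoint copy of $U$ to both $W$ and $Y$, with $h={\rm id}$ and $g''=b$ on this
copy. Condition (H) persists. Lemma \ref{elim} then yields, on the original
space, a map $f_1$ admissible over $P'$ and a number $\delta>0$ with
$\|f_1-b\|>2\delta$ on $h^{-1}(P')$.

Let $M$ and $Z'$ be the parts of $\Gamma\cup(U\times Q)$ and $Z$ lying over $P'$.
Each compact set $\theta_t(M)\cup Z'$ is polynomially convex. Indeed, its hull
lies in $P'\times\C^q$. If $\zeta\in P'\times\C^q$ is not in the set, some
holomorphic function on $U\times\C^q$ vanishes on the subvariety
$\theta_t(\Gamma)\cup Z$ and equals $1$ at $\zeta$. Multiply it by a high power of
$e^\ell$, where $\ell$ is affine, $\ell(\zeta)=0$, and ${\rm Re}\,\ell<0$ on the
convex set $\theta_t(P'\times Q)$. Polynomial approximation of the product shows
that $\zeta$ is not in the hull.

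Choose $t_0>0$ such that $\theta_{t_0}(M)\subset\{\|z-b\|<\delta\}$. Apply theorem
\ref{AL} to the isotopy which equals $\theta_t$ near $M$ and the identity near
$Z'$, as $t$ decreases from $1$ to $t_0$. We get automorphisms
$\Psi_\nu(w,z)=(w,\psi_\nu(w,z))$ such that
$$
   \Psi_\nu(M)\subset\{\|z-b\|<\delta\}
$$
and $\Psi_\nu\to{\rm id}$ uniformly on a fixed neighborhood of $Z'$.

Put $W'=h^{-1}({\rm Int}\,P')$. The maps $\psi_\nu(h,f_1)-f_1$ tend to zero on a
fixed neighborhood of $Y\cap W'$. Hence their classes tend to zero in the
Fr\'echet space of sections of $(\cO/\cJ)^q$ over $W'$. By Cartan's Theorem B and
the open mapping theorem, there are holomorphic maps $u_\nu\colon W'\to\C^q$ with
$$
   u_\nu\equiv\psi_\nu(h,f_1)-f_1\pmod{\cJ},\qquad
   u_\nu\to0\ \text{ locally uniformly.}
$$
For large $\nu$ the map $(h,f_1+u_\nu)$ is an embedding near $h^{-1}(P)$, and
$\|f_1+u_\nu-b\|>\delta$ there. Define $f$ by
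$$
   (h,f)=\Psi_\nu^{-1}\circ(h,f_1+u_\nu).
$$
This is an embedding near $h^{-1}(P)$ which avoids $M$. Since
$f\equiv f_1\pmod{\cJ}$, the map $f$ is admissible over $P$.
\end{proof}

\smallskip
{\em Proof of theorem \ref{Ext}.}
By lemma \ref{base}, $g'$ has an almost proper extension $h\colon X\to\C^n$
satisfying (\ref{rank}). Let $P_j\subset\C^n$ and $Q_j\subset\C^q$ be the closed
polydiscs of radius $j$ about the origin, and put $U_j={\rm Int}\,P_{j+1}$. Choose
an exhaustion $D_1\Subset D_2\Subset\cdots$ of $X$ by open sets such that
\begin{equation}
\label{exh}
   \|h\|>j+1\ \text{ on } bD_j,\qquad g^{-1}(P_{j+1}\times Q_j)\subset D_j.
\end{equation}
In case (b) we also require $(g')^{-1}(P_{j+1})\subset D_j$. Set
\begin{align*}
   W_j&=D_j\cap h^{-1}(U_j), & E_j&=(D_{j+1}\bs\overline D_j)\cap h^{-1}(U_j),\\
   K_j&=W_j\cap h^{-1}(P_j), & L_j&=E_j\cap h^{-1}(P_j).
\end{align*}
By (\ref{exh}) the maps $h\colon W_j\to U_j$ and $h\colon E_j\to U_j$ are proper,
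so both satisfy (H). The compact sets $K_j$ exhaust $X$, with
$K_j\subset{\rm Int}\,K_{j+1}$. The part of $W_{j+1}$ over $P_j$ is the disjoint
union $K_j\cup L_j$. In case (b) the set $Y\cap E_j$ is empty, and in case (a) it
has dimension less than $q$.

Put $K_0=\emptyset$ and $\e_0=1$. We construct holomorphic maps $f_j$ near $K_j$
and numbers $0<\e_j<\e_{j-1}/2$ such that for all $j\ge1$:
\begin{itemize}
\item[(i)] $f_j$ is admissible over $P_j$ for the space $W_j$,
\item[(ii)] $(h,f)$ is an embedding near $K_{j-1}$ whenever $f$ is holomorphic
near $K_j$ and $\|f-f_j\|\le2\e_j$ on $K_j$,
\item[(iii)] $\|f_{j+1}-f_j\|<\e_j$ on $K_j$, and
\item[(iv)] $\|f_{j+1}\|>j$ on $L_j$.
\end{itemize}

Lemma \ref{elim} gives $f_1$. Suppose that $f_j$ has been found, and choose $\e_j$
so that (ii) holds. Let $U$ be an open polydisc with $P_j\subset U\Subset U_j$
such that $f_j$ is admissible over $\overline U$. The set
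$Z=g(Y\cap E_j\cap h^{-1}(U))$ misses $U\times Q_j$ by (\ref{exh}).

We first perturb $f_j$ to avoid $Z$. Choose $\varphi_1,\ldots,\varphi_p\in\cJ(X)$
without common zeros on $W_j\bs Y$, and put
$\tilde f_j=f_j+\sum_l a_l\varphi_l$ with $a_l\in\C^q$. The pairs
$(x,y)\in(W_j\bs Y)\times(Y\cap E_j)$ with $h(x)=h(y)\in U$ form a complex space
of dimension less than $q$. For each such pair the equation
$\tilde f_j(x)=g''(y)$ imposes $q$ independent affine conditions on $a$. So for
almost all $a$ it holds for no pair. Points $x\in Y\cap W_j$ are not mapped to
$Z$, since $g$ is injective. We can thus choose $a$ so that $\tilde f_j$ is
admissible over $\overline U$, $\|\tilde f_j-f_j\|<\e_j/2$ on $K_j$, and the
subvariety
$$
   \Gamma=(h,\tilde f_j)\bigl(W_j\cap h^{-1}(U)\bigr)\subset U\times\C^q
$$
misses $Z$.

Now apply lemma \ref{far} to $E_j\cap h^{-1}(U)$, with $P=P_j$ and $Q=Q_j$. It
gives an admissible map $\hat f_j$ near $L_j$ such that $(h,\hat f_j)(L_j)$ misses
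$\Gamma$ and $\|\hat f_j\|>j$ on $L_j$. Together, $\tilde f_j$ and $\hat f_j$ form
a map which is admissible over $P_j$ for the space $W_{j+1}$. By lemma \ref{elim}
we can approximate it on $K_j\cup L_j$ by a map $f_{j+1}$ admissible over
$P_{j+1}$. If the approximation is close enough then (iii) and (iv) hold. This
completes the inductive step.

By (iii) the sequence $f_j$ converges to a holomorphic map $f\colon X\to\C^q$ with
$\|f-f_j\|\le2\e_j<1$ on $K_j$. It restricts to $g''$ on $Y$, since the sections
of a coherent ideal are closed under locally uniform limits. By (ii) the map
$(h,f)$ is an embedding. If $x\in K_{j+1}\bs K_j$, then either $\|h(x)\|>j$, or
$x\in L_j$ and $\|f(x)\|>j-1$ by (iv). Hence $(h,f)$ is proper. \qed

\begin{example}
\label{sharp}
Let $n>1$ and $0\le k<n$. We show that theorem \ref{Main} fails for $m=N(n,k)-1$.

If $m=\left[\frac{3n}{2}\right]$, let $X$ be Forster's $n$-dimensional Stein
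manifold which has no proper holomorphic embedding in $\C^m$ \cite{Fs}. Let $Y$ be
any closed $k$-dimensional complex submanifold of $X$. Since $m\ge n+k\ge2k+1$,
the manifold $Y$ embeds properly in $\C^m$, and this embedding cannot extend.

Otherwise $m=n+k$ and $k\ge1$. We follow the argument given for $k=n-1$ in
\cite[Proposition 9.5.6]{F2017}. Take $X=\C^n$ and $Y=\C^k\times\{0\}$. By
\cite{F1999} there is a proper holomorphic embedding $g\colon Y\hra\C^{n+k}$ whose
image is met by every entire map $\C^n\to\C^{n+k}$ of generic rank $n$. If an
embedding $F$ of $X$ extended $g$, then
$z\mapsto F(z_1,\ldots,z_{n-1},e^{z_n})$ would be an immersion avoiding $g(Y)$, a
contradiction. This also shows that the hypothesis on $g$ in theorem \ref{Tame}
cannot be dropped when $k>n/2$.
\end{example}

\section{Extending embeddings to Stein spaces}
Let $X$ be a reduced Stein space whose Zariski tangent spaces have bounded
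dimension. Write $n(d)$ for the dimension of the subvariety
$\{x\in X\colon\dim T_xX\ge d\}$. As in \cite{Sch} and \cite{FIKP} we put
$$
   b\,'(X)=\max_d\bigl(d+[n(d)/2]\bigr),
$$
the maximum being taken over those $d$ for which this subvariety is nonempty. The
following result reduces to Sch\"urmann's embedding theorem when $Y$ is empty, and
to \cite[Theorem 3.1]{FIKP} when $Y$ is reduced and discrete.

\begin{theorem}
\label{Spaces}
Let $X$ be as above, with $\dim X=n>1$, and let $Y\subset X$ be a closed complex
subspace of dimension $k$. If $m\ge\max\{N(n,k),\,b\,'(X)\}$ then every proper
holomorphic embedding $g\colon Y\hra\C^m$ extends to a proper holomorphic
embedding $X\hra\C^m$.
\end{theorem}

\begin{proof}
Put $q=m-n$. Smoothness of $X$ was used in \S 3 only to deduce (\ref{rank}) from
(\ref{sard}). We make up for it by a further condition on the automorphism $\Psi$
of theorem \ref{Normal}.

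Partition $Y$ into countably many complex manifolds on which $d=\dim T_xX$ and
$t=\dim T_xY$ are constant. The linear maps $T_xY\to\C^n$ with kernel of dimension
$c$ form a submanifold of codimension $c(c+n-t)$. Since $dg_x$ is injective, the
differential $d(\pi\circ\Psi\circ g)_x$ can be varied freely by composing $\Psi$
with linear automorphisms. The transversality argument in lemma \ref{base}
therefore gives a residual set of $\Psi$ for which the points of $Y$ with given
values of $d$, $t$ and $c=\dim\ker d(\pi\circ\Psi\circ g)_x$ form a set of
dimension at most $n(d)-c(c+n-t)$. By theorem \ref{Normal} we can choose such a
$\Psi$ with $g'=\pi\circ\Psi\circ g$ almost proper.

Let $h$ be an almost proper extension of $g'$ satisfying (\ref{sard}). Consider a
piece $S$ of the partition in lemma \ref{base} which meets $\Sigma_i(h)$. The
number $\sigma=i+n-d$ is the dimension of the cokernel of $dh$ at the points of
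$S\cap\Sigma_i(h)$, so $\sigma\ge0$. From $t+e\le d$ we get $c+n-t\ge\sigma$. Thus
$\dim S\le n(d)-c\sigma$; this also holds when $S$ misses $Y$, since then $c=0$.
The inequality $m\ge b\,'(X)$ gives $n(d)\le2(m-d)+1=2(q-i+\sigma)+1$. Hence by
(\ref{sard})
$$
   \dim\bigl(S\cap\Sigma_i(h)\bigr)\le n(d)-i\sigma\le 2(q-i)+1+(2-i)\sigma.
$$
This proves (\ref{rank}) for $i\ge2$. For $i=1$ it follows from $n\le2q-1$.

The proof of theorem \ref{Ext} (a) now extends $\Psi\circ g$ to a proper
holomorphic embedding of $X$. Composing with $\Psi^{-1}$ gives the required
extension of $g$.
\end{proof}

\end{document}
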